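\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf CRITICAL VALUES AND CHERN--SIMONS INVARIANTS\\
FOR SURGERIES ON THE FIGURE 8 KNOT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
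We give a short proof of the theorem of Andersen and Hansen which relates the
critical points and critical values of their phase functions to the flat
connections on the rational surgeries along the figure $8$ knot. We continue the
phase function analytically from a critical point to a reducible representation,
where its two dilogarithms cancel. No integral or special value has to be
evaluated, and no branch of the logarithm has to be determined. The argument gives
the Chern--Simons invariant modulo $\Z$ of every nonabelian
$\SL(2,\C)$--representation, unitary or not.
\end{abstract}

\section{Introduction}

In this paper we study the classical Chern--Simons theory of the manifold
$M_{p/q}$ obtained by $p/q$ surgery on the figure $8$ knot. Here $p$ and $q\neq0$
are coprime, and we fix integers $c,d$ with $pd-qc=1$. The motivation comes from
the asymptotic expansion conjecture. It predicts that, for large level $r$, the
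$\SU(2)$ quantum invariant of a closed $3$--manifold is a finite sum of power
series in $1/r$, each multiplied by a power of $r$ and by a phase
$e^{2\pi ir\CS(\rho)}$, where $\rho$ is a flat $\SU(2)$--connection.

Andersen and Hansen \cite{AH} wrote the quantum invariants of $M_{p/q}$ as double
contour integrals, and conjectured that their leading asymptotics is governed by
the phase functions
\begin{equation}\label{eq:Phi}
\Phi_n^{a,b}(x,y)=V^{a,b}(x,y)-\frac1q\Big(\frac p4x^2-nx+dn^2\Big),
\qquad a,b,n\in\Z,
\end{equation}
where
\[
V^{a,b}(x,y)=a(x+y)+b(x-y)-xy
+\frac{\Li_2(e^{2\pi i(x+y)})-\Li_2(e^{2\pi i(x-y)})}{4\pi^2}.
\]
These functions are considered on $\Omega=\{(x,y)\in\C^2\mid x\pm y\notin\Z\}$,
with the principal branches specified in Sec.~2. To compare the two conjectures one
must identify the critical points of $\Phi_n^{a,b}$ with flat connections, and the
critical values with Chern--Simons invariants. This is the main result of
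\cite{AH}.

To state it, recall that the fundamental group of the knot exterior $X$ is
\[
\Gamma=\langle\, g,h\mid \omega g=h\omega\,\rangle,\qquad \omega=g^{-1}hgh^{-1},
\]
with meridian $\mu=g$ and preferred longitude
$\lambda=hg^{-1}h^{-1}g^2h^{-1}g^{-1}h$ (see \cite{KK}, \cite{Ri}). Thus
$\pi_1(M_{p/q})$ is $\Gamma$ modulo the relation $\mu^p\lambda^q=1$. For
$(s,u)\in\C^*\times\C$ let $\rho_{(s,u)}$ be the assignment
\[
g\mapsto\begin{pmatrix}s&s^{-1}\\0&s^{-1}\end{pmatrix},\qquad
h\mapsto\begin{pmatrix}s&0\\-su&s^{-1}\end{pmatrix}.
\]
We abbreviate $\rho_{x,y}=\rho_{(e^{\pi ix},\,e^{2\pi iy}-1)}$ and put
$\mS=\{(x,y)\in\R\times\C\mid e^{2\pi iy}<0\}$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{AH}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The critical points of $\Phi_n^{a,b}$ are the solutions of
\begin{align*}
2a+\frac nq&=y+\Big(\frac p{2q}+1\Big)x+\frac i\pi\Log\big(1-e^{2\pi i(x+y)}\big),\\
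2b+\frac nq&=y+\Big(\frac p{2q}-1\Big)x-\frac i\pi\Log\big(1-e^{2\pi i(x-y)}\big).
\end{align*}
\item[\rm(ii)] At a critical point with $x\notin\Z$, the assignment $\rho_{x,y}$
is a nonabelian $\SL(2,\C)$--representation of $\pi_1(M_{p/q})$. Every conjugacy
class of such representations arises in this way, even if one allows only
$a,b\in\{0,1\}$.
\item[\rm(iii)] At a critical point, $\rho_{x,y}$ is conjugate to an
$\SU(2)$--representation of $\pi_1(M_{p/q})$ if and only if $(x,y)\in\mS$.
\item[\rm(iv)] At every critical point of $\Phi_n^{a,b}$ with $x\notin\Z$, and in
particular at every critical point in $\mS$,
\[
\CS(\rho_{x,y})=\Phi_n^{a,b}(x,y)\pmod\Z .
\]
\end{enumerate}
\end{theorem}

The difficulty lies in (iv), which is proved in \cite{AH} for the points of $\mS$.
There the two sides are computed separately along the circle of
$\SU(2)$--representations of $\Gamma$. This takes the evaluation of an integral
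along a path leading to that circle, a table of the arguments of all logarithms
involved, and a division into cases. One of the cases uses the Chern--Simons
invariants of the torus bundle $M_0$ and the value of $\Li_2$ at $(3-\sqrt5)/2$.

Our proof computes neither side. It rests on three observations. First, analytic
continuation only changes the integers $a,b$ and adds an integer to $V^{a,b}$, so
we never need to know which branch we are on. Second, if $n$ is allowed to vary,
then $\partial\Phi_n^{a,b}/\partial n$ is the integrand in the formula of Kirk and
Klassen for the variation of $\CS$. Third, the two dilogarithms cancel when
$y\in\Z$, and this is exactly where $\rho_{x,y}$ is triangular and can be deformed
to the trivial representation.

Let us indicate what is taken from earlier work. The representations
$\rho_{(s,u)}$ and their classification are due to Riley \cite{Ri}. The variation
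formula, and the idea of reaching the trivial representation through a reducible
nonabelian one, are due to Kirk and Klassen \cite{KK}. Both are used in \cite{AH},
and the same route is used for knot exteriors by Murakami and Tran \cite{MT} and by
Murakami \cite{Mu2}. That the derivative of a potential function is the logarithm
of the longitudinal eigenvalue goes back to Neumann and Zagier \cite{NZ}; for the
figure $8$ knot see Murakami and Yokota \cite{MY}. Absorbing the monodromy of the
dilogarithm into integer parameters is the device behind Neumann's extended Bloch
group \cite{Ne}, and such parameters also appear in \cite{Mu1}. What we add is the
way these ideas are combined in Sec.~4.2.

Statements close to (iv) have also been obtained from ideal triangulations. Wong
and Yang \cite{WY} treat the geometric representation of a hyperbolic $M_{p/q}$,
and Yoon \cite{Yo} treats $\mathrm{PSL}(2,\C)$--representations of surgeries on
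links, for a potential function attached to a diagram. In the present normalization
these results determine $\CS$ modulo $\frac14\Z$, whereas the phases
$e^{2\pi ir\CS}$ require it modulo $\Z$. We do not discuss the analytic part of
\cite{AH}. For the asymptotics of the quantum invariants of $M_{p/q}$, obtained by
a different method, see Charles and March\'e \cite{CM}.

We include proofs of the results of Riley and of Kirk and Klassen that we need.
Thus the only inputs are the presentation of $\Gamma$ and the definition of $\CS$.

\section{The phase functions and their analytic continuation}

In this section we record the properties of $V^{a,b}$ that will be used. The
logarithm $\Log$ has imaginary part in $]-\pi,\pi]$, and
$\Li_2(\zeta)=-\int_0^\zeta\Log(1-t)\,\dd t/t$. At a point of the cut $]1,\infty[$,
the value and the derivatives of $\Li_2$ are those of its continuation from the
lower half plane. The function $\Lambda(\xi)=\Li_2(e^{2\pi i\xi})/4\pi^2$ then has
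period $1$, and
\[
\Lambda'(\xi)=\frac1{2\pi i}\Log(1-e^{2\pi i\xi}),\qquad \xi\notin\Z .
\]
Throughout we write
\[
s=e^{\pi ix},\qquad z=s^2,\qquad w=e^{2\pi iy},\qquad u=w-1,
\]
and we denote partial derivatives by subscripts. For $V=V^{a,b}$ we have
\begin{equation}\label{eq:partials}
\begin{aligned}
V_x&=a+b-y+\Lambda'(x+y)-\Lambda'(x-y),\\
V_y&=a-b-x+\Lambda'(x+y)+\Lambda'(x-y),
\end{aligned}
\end{equation}
and therefore
\begin{equation}\label{eq:exp}
e^{-2\pi iV_x}=\frac{w-z}{1-zw},\qquad e^{2\pi iV_y}=\frac{(1-zw)(1-z/w)}{z}.
\end{equation}

\begin{lemma}\label{lem:continuation}
The germ of $V^{a,b}$ at a point of $\Omega$ can be continued analytically along
any path in $\Omega$, and the resulting germ $V$ satisfies \eqref{eq:exp}. If the
path ends on a line $y=k$ with $k\in\Z$, then near the end point
\[
V(x,k)=jx+m\qquad\text{for some } j,m\in\Z .
\]
\end{lemma}

\begin{proof}
Since $\Lambda''$ is holomorphic on $\C\setminus\Z$, we can continue $\Lambda$
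along any path there. The cuts of $\Lambda$ are the rays running vertically down
from the integers. Across the ray from $l\in\Z$ the derivative $\Lambda'$ jumps by
$\pm1$. As $\Lambda$ is continuous at $l$, it jumps by $\pm(\xi-l)$. So
continuation changes $\Lambda$ by an affine function with integer coefficients, and
$V=V^{a',b'}+m'$ for some $a',b',m'\in\Z$. This gives \eqref{eq:exp}. On the line
$y=k$ the two dilogarithms cancel by periodicity, leaving
$(a'+b'-k)x+(a'-b')k+m'$.
\end{proof}

\section{Flat connections on $M_{p/q}$}

In this section we describe the nonabelian representations of $\pi_1(M_{p/q})$,
decide which of them are unitary, and state the variation formula.

\subsection{The $\SL(2,\C)$--representations}

Let $\mC\subset\C^*\times\C^*$ be the curve given by either of the equivalent
equations
\begin{equation}\label{eq:curve}
z+z^{-1}=w+w^{-1}+1,\qquad (1-zw)(1-z/w)=z .
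\end{equation}
The second equation shows that $zw^{\pm1}\ne1$ on $\mC$, so every $(x,y)$ lying
over $\mC$ belongs to $\Omega$. We put $\ell=(w-z)/(1-zw)$.

\begin{proposition}\label{prop:reps}
Let $z=s^2$ and $w=u+1$.
\begin{enumerate}
\item[\rm(a)] The assignment $\rho_{(s,u)}$ is a representation of $\Gamma$ if and
only if $(z,w)\in\mC$. Up to conjugation, these are exactly the nonabelian
$\SL(2,\C)$--representations of $\Gamma$.
\item[\rm(b)] Let $(z,w)\in\mC$ with $z\neq1$, and let
$U=\left(\begin{smallmatrix}1&1/(1-z)\\0&1\end{smallmatrix}\right)$. Then
$U^{-1}\rho_{(s,u)}U$ sends $\mu$ to $\diag(s,s^{-1})$ and $\lambda$ to
$\diag(\ell,\ell^{-1})$.
\item[\rm(c)] For $(z,w)\in\mC$, the representation $\rho_{(s,u)}$ descends to
$\pi_1(M_{p/q})$ if and only if $z\neq1$ and $s^p\ell^q=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\rho=\rho_{(s,u)}$, and let
\[
P=\rho(g)^{-1}\rho(h)=\begin{pmatrix}w&-1/z\\-zu&1\end{pmatrix},\qquad
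Q=\rho(g)\rho(h)^{-1}=\begin{pmatrix}w&1\\u&1\end{pmatrix}.
\]
The words $\omega$ and $\lambda$ are sent to $PQ$ and $(PQ)^{-1}QP$, where
\[
PQ=\begin{pmatrix}w^2-u/z&w-1/z\\u(1-zw)&1-zu\end{pmatrix},\qquad
QP=\begin{pmatrix}w^2-zu&1-w/z\\u(w-z)&1-u/z\end{pmatrix}.
\]

(a) The first assertion follows from
\[
PQ\,\rho(g)-\rho(h)\,PQ=\frac{w^2+w+1-w(z+z^{-1})}{s}
\begin{pmatrix}0&1\\zu&0\end{pmatrix}.
\]
The elements $g$ and $h$ are conjugate in $\Gamma$ and have different images, so
$\rho$ is nonabelian.

Conversely, let $G$ and $H$ be the images of $g$ and $h$ in a nonabelian
representation. They have the same eigenvalues. Some eigenvector $e_2$ of $H$ is
not an eigenvector of $G$. Otherwise the two matrices would be simultaneously
diagonalizable, or unipotent up to sign with a common eigenvector, and would
commute. Write $He_2=s^{-1}e_2$ and put $e_1=sGe_2-e_2$. Then $Ge_1=se_1$ by the
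Cayley--Hamilton theorem, and in the basis $e_1,e_2$ the representation has the
form $\rho_{(s,u)}$.

(b) The matrix $\rho(\lambda)$ commutes with the nonscalar triangular matrix
$\rho(\mu)$, so it is upper triangular. Comparing the first columns in
\begin{equation}\label{eq:longitude}
PQ\,\rho(\lambda)=QP
\end{equation}
shows that its upper left entry is $\ell$. (Use the lower entries if $u\ne0$. If
$u=0$, then $\ell=1$ and the upper entries give the result.) So far $z=1$ is
allowed. If $z\neq1$, the columns of $U$ are eigenvectors of $\rho(\mu)$ for
distinct eigenvalues, and hence also eigenvectors of $\rho(\lambda)$.

(c) For $z\neq1$ this follows from (b). If $z=1$, then $u^2+u+1=0$ and $\ell=-1$,
so
\[
\rho(\mu)=\pm\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho(\lambda)=-\begin{pmatrix}1&\tau\\0&1\end{pmatrix}.
\]
The lower right entry of \eqref{eq:longitude} gives
$\tau=2(1-u)/u^2=\pm2\sqrt3\,i$. Thus $p+q\tau\neq0$ and
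$\rho(\mu^p\lambda^q)\ne1$.
\end{proof}

\subsection{The $\SU(2)$--representations}

\begin{proposition}\label{prop:unitary}
Let $(z,w)\in\mC$. Then $\rho_{(s,u)}$ is conjugate to an $\SU(2)$--representation
of $\Gamma$ if and only if $|z|=1$ and $w<0$. In that case $z\neq1$.
\end{proposition}

\begin{proof}
If $\rho=\rho_{(s,u)}$ is conjugate into $\SU(2)$, then $|z|=1$ and $\tr Q=w+1$ is
real. By \eqref{eq:curve} we have $w+w^{-1}\le1$, so $w<0$.

Conversely, let $|z|=1$ and $w<0$. Then \eqref{eq:curve} reads $-w|z-1|^2=uw+1$,
which is positive, so $z\neq1$. By comparing coefficients, this relation also gives
\[
uw\,|(z-1)v_1+v_2|^2+|v_2|^2=-w\,|uv_1+(1-\bar z)v_2|^2-u\,|v_1|^2
\]
for all $v\in\C^2$. This Hermitian form is positive definite. The matrix $\rho(g)$
multiplies each of the two linear forms on the left by $s^{\pm1}$, and $\rho(h)$
does the same to those on the right. Hence the form is invariant.
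\end{proof}

\subsection{The variation of the Chern--Simons invariant}

Let $E(\alpha)=\diag(e^{2\pi i\alpha},e^{-2\pi i\alpha})$ for $\alpha\in\C$. The
elements $\mu'=\mu^p\lambda^q$ and $\lambda'=\mu^c\lambda^d$ are a meridian and a
longitude of the solid torus glued to $X$. The invariant $\CS$ takes values in
$\C/\Z$, and on $\SU(2)$--representations it is the usual $\SU(2)$ invariant. Its
sign convention is that of \cite{AH} and \cite{KK}, for which the following formula
holds.

\begin{theorem}[{Kirk and Klassen \cite[Theorem 4.2 and p.~354]{KK}}]\label{thm:KK}
Let $\rho_t:\Gamma\to\SL(2,\C)$, $t\in[0,1]$, be a piecewise smooth path of
representations with
\[
\rho_t(\mu')=E(\nu(t)),\qquad\rho_t(\lambda')=E(\kappa(t))
\]
for piecewise smooth paths $\nu,\kappa:[0,1]\to\C$. If $\nu(0),\nu(1)\in\Z$, so
that $\rho_0$ and $\rho_1$ are representations of $\pi_1(M_{p/q})$, then
\[
\CS(\rho_1)-\CS(\rho_0)=-2\int_0^1\kappa\,\dot\nu\,\dd t\pmod\Z .
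\]
\end{theorem}

This is an application of Stokes' theorem and has nothing to do with the particular
knot. We recall the proof in Appendix A.

\section{Critical points and critical values of the phase functions}

We now prove Theorem~\ref{thm:main}. By \eqref{eq:Phi}, a point $(x,y)\in\Omega$ is
critical for $\Phi_n^{a,b}$ if and only if $V=V^{a,b}$ satisfies
\begin{equation}\label{eq:critical}
V_y=0,\qquad \frac p2x-qV_x=n .
\end{equation}

\subsection{The critical points}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(i)--(iii)}]
By \eqref{eq:partials}, the equations in (i) say that the sum and the difference of
the two partial derivatives of $\Phi_n^{a,b}$ vanish. This proves (i).

By \eqref{eq:exp}, the number $V_y$ is an integer exactly when $(z,w)\in\mC$, and
$\frac p2x-qV_x$ is an integer exactly when $s^p\ell^q=1$. So by
Proposition~\ref{prop:reps} a critical point with $x\notin\Z$, that is with
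$z\neq1$, gives a nonabelian representation of $\pi_1(M_{p/q})$. Conversely, by the
same proposition any such representation is conjugate to some $\rho_{x,y}$ with
$x\notin\Z$ for which both numbers are integers. Adding $2$ to $x$ does not change
$\rho_{x,y}$ and lowers $V^{0,0}_y$ by $2$. We may therefore assume that
$V^{0,0}_y=-a$ with $a\in\{0,1\}$. Then \eqref{eq:critical} holds for $V=V^{a,0}$
and some $n\in\Z$. This proves (ii).

Finally, $(x,y)\in\mS$ means that $|z|=1$ and $w<0$. By
Proposition~\ref{prop:unitary}, a critical point lies in $\mS$ if and only if
$\rho_{x,y}$ is conjugate into $\SU(2)$. In that case $x\notin\Z$, so $\rho_{x,y}$
descends to $\pi_1(M_{p/q})$ by (ii). This proves (iii).
\end{proof}

\subsection{The critical values}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(iv)}]
Let $(x_0,y_0)$ be a critical point of $\Phi_n^{a,b}$ with $x_0\notin\Z$. We
construct a path $\rho_t$ from a conjugate of $\rho_{x_0,y_0}$ to the trivial
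representation, together with paths $x,V,V_x$ in $\C$, such that
\begin{equation}\label{eq:path}
\rho_t(\mu)=E(x/2),\qquad\rho_t(\lambda)=E(-V_x),\qquad \dot V=V_x\,\dot x .
\end{equation}
The path has three parts.

\emph{From the critical point to $w=1$.} Move $w$ to $1$ along a path in $\C^*$
which, after its initial point, avoids the four solutions of $w+w^{-1}+1=\pm2$.
Following the root $z$ of \eqref{eq:curve} continuously gives a path in
$\mC\setminus\{z=1\}$. We may replace it by a smooth path with the same end points,
because $\mC$ is nonsingular: a singular point would have $z,w\in\{\pm1\}$, and no
such point lies on $\mC$. Lift the path to a path $(x,y)$ in $\Omega$ starting at
$(x_0,y_0)$. Let $V$ be the continuation of $V^{a,b}$ along it, and put
$\rho_t=U^{-1}\rho_{x,y}U$. The first two equations in \eqref{eq:path} follow from
Proposition~\ref{prop:reps}(b) and \eqref{eq:exp}. By \eqref{eq:exp} and
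\eqref{eq:curve}, the continuous function $V_y$ is integer valued along the path.
It starts at $0$, so it vanishes identically, which gives the third equation.

\emph{To a diagonal representation.} Now $u=0$, so the representation is upper
triangular. Multiply the upper right entries of all its matrices by a common factor
decreasing from $1$ to $0$, keeping $x,V,V_x$ fixed. This is a path of
representations which does not move the images of $\mu$ and $\lambda$. It ends at
the representation $g,h\mapsto E(x/2)$.

\emph{To the trivial representation.} Since $y$ is now an integer,
Lemma~\ref{lem:continuation} gives $V=jx+m$ and $V_x=j$ with $j,m\in\Z$. Keep these
two formulas and move $x$ along a segment to $0$, using the representations
$g,h\mapsto E(x/2)$. They send $\lambda$ to $1=E(-j)$, so \eqref{eq:path} continues
to hold.

\smallskip
Parametrize the whole path by $t\in[0,1]$, and put
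\[
\nu=\frac p2x-qV_x,\qquad\kappa=\frac c2x-dV_x,\qquad
F=V-\frac1q\Big(\frac p4x^2-\nu x+d\nu^2\Big).
\]
Thus $F$ is the phase function \eqref{eq:Phi} with $n$ replaced by the variable
$\nu$. By \eqref{eq:path} we have $\rho_t(\mu')=E(\nu)$ and
$\rho_t(\lambda')=E(\kappa)$. Using $pd-qc=1$ we find
\[
\dot F=\Big(V_x-\frac p{2q}x+\frac\nu q\Big)\dot x+\frac{x-2d\nu}{q}\,\dot\nu
=-2\kappa\,\dot\nu .
\]
At $t=0$ we have $\nu=n$ by \eqref{eq:critical}, and so $F=\Phi_n^{a,b}(x_0,y_0)$.
At $t=1$ we have $x=0$, and so $\nu=-qj$ and $F=m-dqj^2$ are integers. The trivial
representation $\rho_1$ has $\CS(\rho_1)=0$. Hence Theorem~\ref{thm:KK} gives
\[
\CS(\rho_{x_0,y_0})=F(0)-F(1)=\Phi_n^{a,b}(x_0,y_0)\pmod\Z .\qedhere
\]
\end{proof}

\begin{remark}
The identity $x-2d\nu=-2q\kappa$ used above also explains the amplitude
$\sin\big(\frac\pi q(x-2nd)\big)$ in the integral formulas of \cite{AH}. At a
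critical point it equals $-\sin2\pi\kappa$, where $E(\kappa)$ is the holonomy along
the core of the surgery torus.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{thm:KK}}

The following argument is standard; compare \cite{KK} and \cite[Sec.~5.3]{BHKK}.
For an $\mathfrak{sl}_2(\C)$--valued $1$--form $A$ on a compact oriented
$3$--manifold $Y$ put
\[
\cs_Y(A)=\frac1{8\pi^2}\int_Y\tr\Big(A\wedge\dd A+\frac23A\wedge A\wedge A\Big).
\]
By definition, $\CS(\rho)$ is $\cs_{M_{p/q}}(A)$ modulo $\Z$ for any flat $A$ with
holonomy $\rho$. Along a smooth path of flat connections, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\frac{\dd}{\dd t}\cs_Y(A_t)=\frac1{8\pi^2}\int_{\partial Y}\tr(\dot A_t\wedge A_t).
\end{equation}

Write $M_{p/q}=X\cup N$ with $N=D^2\times S^1$, and let
$\theta_1,\theta_2\in\R/\Z$ be coordinates along $\mu'$ and $\lambda'$ on the
common boundary. The sign convention of Sec.~3.3 amounts to taking the integrals so
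that $\dd\theta_1\wedge\dd\theta_2$ is the boundary orientation of $X$. Let
$\sigma=\diag(2\pi i,-2\pi i)$, so that $\tr\sigma^2=-8\pi^2$.

After reparametrizing, we may assume that $\rho_t,\nu,\kappa$ are smooth in $t$.
The flat bundles with holonomy $\rho_t$ form a bundle over $X\times[0,1]$. Near
$\partial X\times[0,1]$ it has a trivialization in which the connections are
\begin{equation}\label{eq:normal}
-\sigma(\nu\,\dd\theta_1+\kappa\,\dd\theta_2).
\end{equation}
This trivialization extends over $X\times[0,1]$, because $\SL(2,\C)$ is
$2$--connected and $X$ has dimension $3$. We obtain a smooth path of flat
connections $A_t$ on $X$, and \eqref{eq:stokes} gives
\[
\cs_X(A_1)-\cs_X(A_0)=\int_0^1(\nu\dot\kappa-\kappa\dot\nu)\,\dd t .
\]

For fixed $\nu\in\Z$ choose $\gamma:D^2\to\SU(2)$ equal to $E(-\nu\theta_1)$ near
the boundary. The connection
\[
B_\kappa=\gamma^{-1}\dd\gamma-\kappa\,\gamma^{-1}\sigma\gamma\,\dd\theta_2
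\]
on $N$ is flat and agrees with \eqref{eq:normal} near $\partial N$. Since $B_0$ is
pulled back from the disc, $\cs_N(B_0)=0$. Applying \eqref{eq:stokes} to the path
$B_{t\kappa}$, with the opposite boundary orientation, gives
$\cs_N(B_\kappa)=-\nu\kappa$. Gluing, we get
$\CS(\rho_t)=\cs_X(A_t)-\nu(t)\kappa(t)$ for $t=0,1$. Therefore, modulo $\Z$,
\[
\CS(\rho_1)-\CS(\rho_0)
=\int_0^1(\nu\dot\kappa-\kappa\dot\nu)\,\dd t-\big[\nu\kappa\big]_0^1
=-2\int_0^1\kappa\,\dot\nu\,\dd t .
\]
This proves the theorem.\qed

\end{document}
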